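\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\wid}{\mathrm{width}}
\newcommand{\MAV}{\textsc{MinAntVar}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{A Simple Approximation Algorithm for\\ Capacitated Set Cover with an Application}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider set cover with demands, where every copy of a set can take
elements of total demand at most one. Berman, Karpinski and Lingas showed
how to turn a cover with ratio $r$ for the instance without demands into a
capacitated cover with ratio $r+1.357$.

We give a short proof of this theorem, with the slightly better ratio
$r+1.35$. The algorithm is greedy with respect to one explicit weight
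function, and the only outside result we use is the approximation scheme
for knapsack.

As an application, we obtain a self-contained proof of ratio $2.35$ for
covering customers with directional antennas of variable angular range.
\end{abstract}

\section{Introduction}

This paper concerns the capacitated set cover problem, which combines set
cover with bin packing. We are given $n$ elements with demands and a family
of sets. The elements have to be divided into as few groups as possible, so
that each group lies in one of the sets and has total demand at most one.

A motivating special case is \MAV. Here the elements are customers around a
base station, and the sets are the sectors that a directional antenna can
serve; a longer reach forces a narrower sector. Berman, Jeong,
Kasiviswanathan and Urgaonkar \cite{BJKU} approximated \MAV\ with ratio $3$.

Berman, Karpinski and Lingas \cite{BKL} lowered this ratio to $2.357$. They
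solved the antenna problem without demands exactly, and they proved a general
theorem: from an uncapacitated cover with ratio $r$ one can compute, in
polynomial time, a capacitated cover with ratio $r+1.357$. Their proof (we
refer to the arXiv version) has three stages. The first analyzes First Fit
Decreasing with infinitely many classes of demands and gives $r+1.692$. The
second treats demands above $\frac12$ and gives $r+1.423$. The third treats
pairs of demands in $(\frac13,\frac12]$ that share a set of the optimum. The
last two stages need correction terms that are updated as the algorithm runs.

We prove the general theorem, with ratio $r+1.35$, by one charging argument.
An element of demand $d\le\frac12$ gets the weight
\[
w=\frac{x}{1-x},\qquad\text{where } x=\min\{d,\tfrac13\},
\]
and we greedily remove feasible sets of nearly maximum weight. This weight
does two jobs. First, once no feasible set has weight $1$, the remainder of
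each set of the given cover fits in two groups, so there is no bin packing
heuristic to analyze. Second, $w/(1+w)=x$. Hence an element that shares the
cost of a group with other elements of total weight at least $1$ pays at most
its demand. This makes the demand classes and the treatment of pairs
unnecessary.

Several ingredients come from earlier work. From \cite{BKL} we keep the
first phase, which builds a set around each demand above $\frac12$ by
knapsack, together with the idea of crediting half of the collected value. We
also keep the use of the given cover at the end. Doron-Arad and Shachnai
\cite{DS} follow a related plan for bin packing with conflicts. Sharing the
cost of a greedy set among its elements goes back to Chv\'atal \cite{Ch}. For
bin packing, the greedy choice of a fullest bin was analyzed by Caprara and
Pferschy \cite{CP} and by Epstein, Kleiman and Mestre \cite{EKM}. As in
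\cite{EKM}, we scan an optimal set in the reverse order of covering, and
charges resembling $x/(1-x)$ also occur there. Our weight interpolates the
harmonic weights of \cite{LL}. Stopping a covering procedure early and
bounding the rest by weights is the theme of Bansal, Caprara and Sviridenko
\cite{BCS}. What we add is a greedy phase driven by the truncated weight
above, and its analysis.

\medskip\noindent\textbf{Organization:}
Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:ant} solves the
antenna problem without demands; it is needed only for the application.
Section~\ref{sec:cap} contains the whole proof of the general theorem.

\section{Preliminaries}\label{sec:pre}

Let $U=\{1,\ldots,n\}$. For numbers $z_i$ indexed by $U$ and for
$A\subseteq U$, we write $z(A)=\sum_{i\in A}z_i$. We also write
$z^+=\max\{z,0\}$.

An instance consists of rational demands $d_i\in[0,1]$ and a list $\cS$ of
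subsets of $U$ whose union is $U$. A \emph{cover} is a subfamily
$\cC\subseteq\cS$ with union $U$. A set $A$ is \emph{feasible} if
$d(A)\le1$ and $A\subseteq S$ for some $S\in\cS$. A \emph{capacitated cover}
is a family of feasible sets with union $U$, and $\OPT$ is the least size of
such a family. Subsets of feasible sets are feasible, so $U$ has a partition
into $\OPT$ feasible sets. Clearly, a minimum cover has at most $\OPT$ sets.

We use the knapsack approximation scheme of Ibarra and Kim \cite{IK}. Its
input is a capacity, items with nonnegative rational sizes and values, and
$\eps\in(0,1)$. In time polynomial in the input length and $1/\eps$, it finds
a set of items that respects the capacity and has at least $1-\eps$ times the
maximum value.

In \MAV, customer $k$ has polar coordinates $(r_k,\theta_k)$. An antenna with
reach $R$ covers a closed sector of radius $R$ and angle $\rho(R)\ge0$, where
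$\rho$ is decreasing. Put $\ell_k=\rho(r_k)$. A set $A$ of customers lies in
the sector of one antenna if and only if their directions lie in an arc of
length at most $\min_{k\in A}\ell_k$.

\section{Covering by antennas without capacities}\label{sec:ant}

The result of this section is due to \cite{BKL}. We use a variant of their
exchange argument that also handles the wrap-around of angles.

Number the customers so that $0\le\theta_1\le\cdots\le\theta_n<2\pi$, and let
the index $k+n$ denote customer $k$ with angle $\theta_k+2\pi$. A \emph{run}
$I=[a,b]$, where $a\le b<a+n$, is the sequence of customers $a,\ldots,b$, and
$\wid(I)=\theta_b-\theta_a$. The run \emph{serves} $k$ if $k\in I$ and
$\wid(I)\le\ell_k$. A set lies in the sector of one antenna exactly when some
run serves all of it. So we take for $\cS$ the sets served by the $n^2$ runs.

Suppose that we have to serve a given set of customers, either by arbitrary
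runs or by subruns of a given run. Among the solutions with fewest runs,
choose one with the fewest customers counted over all its runs. Let $[c,e]$
be a widest run in it. Then
\begin{quote}
$(*)$\quad no run of the solution passes from $c-1$ to $c$, or from $e$ to $e+1$.
\end{quote}
Indeed, such a run is no wider than $[c,e]$, so it serves $c$ (respectively
$e$) whenever $[c,e]$ does. We could then drop that customer from $[c,e]$,
contrary to our choice.

For a run $I=[a,b]$ and a threshold $t$, let $f(I,t)$ be the least number of
subruns of $I$ that serve all $k\in I$ with $\ell_k<t$. By $(*)$, a minimum
cover has size $\min_a f([a,a+n-1],\infty)$. If no $k\in I$ has $\ell_k<t$,
then $f(I,t)=0$. Otherwise $f(I,t)$ is the least of the numbers
\[
f([a,j],t)+f([j+1,b],t)\quad(a\le j<b),\qquad
1+f(I,\wid(I))\quad(\text{if }\wid(I)<t).
\]
Each of these numbers is the size of a solution. Conversely, take a solution
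chosen as above. If its widest run is not $I$, then by $(*)$ the solution
splits at some $j$. If its widest run is $I$, then $I$ serves a required
customer, so $\wid(I)<t$, and the other runs serve all $k\in I$ with
$\ell_k<\wid(I)$.

Each recursive call shortens $I$ or lowers $t$, and $t$ is always $\infty$ or
the width of a run. Dynamic programming therefore gives the following.

\begin{theorem}[\cite{BKL}]\label{thm:ant}
For an instance of \MAV, a minimum cover that ignores the demands can be
found in polynomial time.
\end{theorem}

\section{From a cover to a capacitated cover}\label{sec:cap}

We now consider an arbitrary instance, together with a cover $\cC$.

\subsection{Weights}

An element $i$ is \emph{large} if $d_i>\frac12$. A feasible set has at most
one large element. For large $i$ we put $x_i=w_i=0$, and for all other $i$
\[
x_i=\min\{d_i,\tfrac13\},\qquad w_i=\frac{x_i}{1-x_i}.
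\]
We call $w_i$ the \emph{weight} of $i$. Note that
$w_i=x_i(1+w_i)\le\frac32x_i$, so every feasible set has weight at most
$\frac32$. If $i$ is not large, then $w_i\ge d_i$.

\begin{lemma}\label{lem:split}
Suppose that $T\subseteq S\in\cS$ has no large element and that every
feasible subset of $T$ has weight less than $1$. Then $T$ can be split, in
polynomial time, into at most $1+w(T)$ feasible sets.
\end{lemma}

\begin{proof}
If $d(T)\le1$, one set suffices. Otherwise $w(T)\ge d(T)>1$, so we may use two
sets. Two elements of $T$ with demands above $\frac13$ would form a feasible
set of weight $1$, so there is at most one such element. We put it in a set
of its own, and claim that the rest $T'$ is feasible.

If not, list $T'$ by non-increasing demand. Let $B$ be the longest prefix with
$d(B)\le1$, and let $y$ be the next demand. Then $d(B)>1-y$, and
$y\le d_i\le\frac13$ for $i\in B$. Hence the feasible set $B$ has weight
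$w(B)\ge d(B)/(1-y)>1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:half}
If $d(B)\le\frac12$, then $w(B)\le\frac7{10}$.
\end{lemma}

\begin{proof}
The convex function $x/(1-x)$ lies below its chords over $[0,\frac16]$ and
$[\frac16,\frac13]$, that is, $w_i\le\frac65x_i+\frac35(x_i-\frac16)^+$. The
sum of $(x_i-\frac16)^+$ over $B$ is at most $\frac13-\frac16$ if at most one
term is positive, and at most $\frac12-\frac26$ otherwise. Thus
$w(B)\le\frac65\cdot\frac12+\frac35\cdot\frac16=\frac7{10}$.
\end{proof}

\subsection{The algorithm}

Let $\eps=1/(21n)$. We write $P$ for the set of uncovered elements. Initially
$P=U$, and every set that we output is removed from $P$.

\begin{description}
\item[Phase 1.] Take the large elements $a$ one at a time. Let $M$ be the
maximum weight of a feasible subset of $P$ that contains $a$. Output such a
subset $A$ with $w(A)\ge(1-\eps)M$.

\item[Phase 2.] Let $M$ be the maximum weight of a feasible subset of $P$.
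Find such a subset $A$ with $w(A)\ge(1-\eps)M$. If $w(A)\ge1-\eps$, output
$A$ and repeat. Otherwise go to Phase~3.

\item[Phase 3.] Take the sets $S\in\cC$ one at a time. Split $T=S\cap P$ by
Lemma~\ref{lem:split} and output the parts.
\end{description}

The numbers $M$ are used only in the analysis. To find $A$ in Phase~2, we run
the knapsack scheme on $S\cap P$ for each $S\in\cS$, with sizes $d_i$, values
$w_i$ and capacity $1$, and keep the best result. In Phase~1 we do the same
on $(S\cap P)\setminus\{a\}$ for each $S\ni a$, with capacity $1-d_a$, and add
$a$. The first two phases output at most $n$ sets, so the time is polynomial.

When Phase~2 stops, $P$ has no large element, and
$(1-\eps)M\le w(A)<1-\eps$. So every feasible subset of $P$ has weight less
than $1$, and Lemma~\ref{lem:split} applies in Phase~3. The output is thus a
capacitated cover. Let $N$ be its size.

\subsection{Approximation ratio $r+1.35$}

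Each element $i$ pays a price $p_i$ when it is covered. With $M$ taken from
the step that covers $i$, we set
\[
p_i=\begin{cases}
1-M/2 & \text{in Phase 1, if $i$ is large,}\\
w_i/2 & \text{in Phase 1, if $i$ is not large,}\\
w_i/\max\{1,M\} & \text{in Phase 2,}\\
w_i & \text{in Phase 3.}
\end{cases}
\]
A set $A$ of Phase~1 collects $1-(M-w(A))/2\ge1-\eps M/2\ge1-\eps$. A set $A$
of Phase~2 collects $w(A)/\max\{1,M\}\ge1-\eps$. In Phase~3, each $S\in\cC$
gives at most $1+p(T)$ sets. Therefore
\begin{equation}\label{eq:count}
N\le|\cC|+p(U)+\eps n .
\end{equation}
It remains to bound what one set of the optimum pays.

\begin{lemma}\label{lem:price}
A feasible set $Q$ satisfies $p(Q)\le\frac{27}{20}$ if it has a large element,
and $p(Q)\le\frac43$ otherwise.
\end{lemma}

\begin{proof}
Suppose that $Q$ has a large element $a$, and let $B=Q\setminus\{a\}$. Let
$B'$ be the part of $B$ that is still uncovered when Phase~1 turns to $a$. In
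that step $B'\cup\{a\}$ is a candidate, so $p_a\le1-\frac12w(B')$. The
elements of $B\setminus B'$ were covered in Phase~1 and paid half their
weight. Those of $B'$ pay at most their weight. By Lemma~\ref{lem:half},
\[
p(Q)\le1-\tfrac12w(B')+\tfrac12w(B\setminus B')+w(B')
=1+\tfrac12w(B)\le\tfrac{27}{20}.
\]

Now suppose that $Q$ has no large element. Name its elements $1,\ldots,k$ in
the reverse order of covering, breaking ties arbitrarily. Put $W_0=0$,
$W_j=w_1+\cdots+w_j$ and $m_j=\max\{1,W_j\}$. At the start of the step that
covers $j$, the feasible set $\{1,\ldots,j\}$ is contained in $P$. It follows
that
\[
p_j\le w_j/m_j,
\]
because $W_j\le\frac32$ in Phase~1, $W_j\le M$ in Phase~2, and $W_j<1$ in
Phase~3.

Let $u_j=\min\{1,W_j\}-\min\{1,W_{j-1}\}$. These numbers are nonnegative and
their sum is at most $1$. Moreover,
$1+w_j-m_j=\min\{1,W_j\}-W_{j-1}\le u_j$. Using $w_j=x_j(1+w_j)$,
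$x_j\le\frac13$ and $m_j\ge1$, we get
\[
p_j-x_j\le\frac{w_j}{m_j}-x_j=\frac{x_j(1+w_j-m_j)}{m_j}\le\frac{u_j}{3}.
\]
Summing over $j$ gives $p(Q)\le x(Q)+\frac13\le\frac43$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Given an instance of capacitated set cover and a cover $\cC$, one can find in
polynomial time a capacitated cover with at most $|\cC|+1.35\,\OPT$ sets. In
particular, if $\cC$ has ratio $r$ for the instance without demands, then the
capacitated cover has ratio $r+1.35$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:price} to a partition of $U$ into $\OPT$ feasible sets.
This gives $p(U)\le\frac{27}{20}\OPT$, so by \eqref{eq:count}
\[
N-|\cC|-\tfrac{27}{20}\OPT\le\eps n=\tfrac1{21}.
\]
The left side is an integer multiple of $\frac1{20}$, so it is at most $0$.
Finally, a cover with ratio $r$ has $|\cC|\le r\cdot\OPT$.
\end{proof}

Theorem~\ref{thm:ant} supplies a cover with $r=1$ for the antenna problem.

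\begin{corollary}
\MAV\ can be approximated with ratio $2.35$ in polynomial time.
\end{corollary}

\section{Concluding Remarks}

Only the sets with a large element can pay more than $\frac43$ in
Lemma~\ref{lem:price}. When no demand exceeds $\frac12$, the same proof
therefore gives the ratio $r+\frac43$. The authors of \cite{BKL} expected
that $r+1.3$ is attainable in general. Our analysis does not reach that
value, and both cases of Lemma~\ref{lem:price} would have to be improved to
obtain it.

\end{document}
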